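\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\swapnumbers
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\bG{\mathbf{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\rH{\operatorname{H}}
\newcommand\muu{\mu_{\mathrm{u}}}
\newcommand\mun{\mu_{\mathrm{nu}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Irreducible lattices of minimal covolume in $H(\C)\times\prod_p H(\Q_p)$ are typically uniform}
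\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubotzky asked whether lattices of minimal covolume in semisimple groups are typically uniform. In the families of simple groups of growing rank studied so far, they are not. We settle the question for irreducible lattices in $H(\C)\times H(\Q_{p_1})\times\dots\times H(\Q_{p_N})$, where $H$ is any split simply connected almost simple group outside a list of eight, and find the opposite answer. Non-uniform irreducible lattices always exist, but for all except an exponentially small proportion of the tuples $(p_1,\dots,p_N)$ their covolumes exceed the minimum by an exponentially large factor. For $H=\Spin_{2r+1}$ we determine the transition between the two behaviours. It takes place when $(4/3)^N$ is comparable to $r$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Earlier work}

Siegel \cite{Si} identified the smallest lattice in $\SL_2(\R)$, and it is uniform. So is the smallest lattice in $\SL_2(\C)$, by the work of Gehring, Marshall and Martin \cite{GM,MM}. In $\SL_2(\F_q((t^{-1})))$, on the other hand, Lubotzky \cite{Lu} found that the minimum is attained by a non-uniform lattice. This led him to ask which behaviour is the typical one among semisimple groups.

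The evidence gathered since then favours non-uniform lattices. They attain the minimum in most simple groups in positive characteristic (Salehi Golsefidy \cite{SG09,SG13}) and among arithmetic lattices in $\operatorname{SO}(n,1)$ for large $n$ (Belolipetsky and Emery \cite{Be04,BE}). The same holds in $\SL_n(\R)$ for $n\geq3$ (Thilmany \cite{Th}) and in $\operatorname{Sp}_{2n}(\R)$ for $n\geq2$ (D\v{z}ambi\'c, Holm and K\"ohl \cite{DHK}).

All these groups are simple. For products, where one considers irreducible lattices, the closest work is that of D\v{z}ambi\'c \cite{Dz}. He showed in particular that in $\operatorname{PSL}_2(\R)^2$ a uniform and a non-uniform lattice share the minimum. We are not aware of earlier results for groups with both archimedean and $p$-adic factors, nor of any family of unbounded rank in which non-uniform irreducible lattices exist but fail to attain the minimum. We show that such groups exist in every Lie type, and that in a natural family they are the rule.

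\subsection{Results and outline}

Let $H$ be a split, simply connected, absolutely almost simple $\Q$-group. Given $E=\R^a\times\C^b$ and a tuple $S=(p_1,\dots,p_N)$ of $N\geq1$ distinct odd primes, put
$$G=H(E)\times H(\Q_{p_1})\times\dots\times H(\Q_{p_N}).$$
This group has both uniform and non-uniform irreducible lattices. We write $\muu$ and $\mun$ for the smallest covolumes of the two kinds, which are attained by Borel's finiteness theorem \cite{Bo}. Their ratio does not depend on the Haar measure.

Lubotzky's question leaves the meaning of ``typical'' open. We use natural density: the upper and lower densities of a set of $N$-tuples of primes are the upper and lower limits of its proportion among the tuples with entries at most $x$, as $x\to\infty$.

\begin{thmA}
Let $E=\C$ or $\R^2$, and suppose that $H$ is none of the eight groups $\SL_3,\SL_5,\dots,\SL_{17}$. There is $c>0$ such that, for all large $N$, the tuples $S$ with
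$$\mun\geq e^{cN}\muu$$
have lower density at least $1-e^{-cN}$. For these tuples, every irreducible lattice of minimal covolume in $G$ is uniform.
\end{thmA}

If instead $N$ is fixed and the rank grows, non-uniform lattices can regain the advantage. The second theorem interpolates between the two limits.

\begin{thmB}
Let $H=\Spin_{2r+1}$ and $E=\C$ or $\R^2$. Put
$$t=\frac{\kappa}{r}\Big(\frac43\Big)^N,\qquad\text{where }\ \kappa=\frac{\pi^3e^{3/2}}{12\,\zeta(3)}\ \text{ if }E=\C,\quad \kappa=\frac{\pi^3e^{3/2}}{36\,\zeta(3)}\ \text{ if }E=\R^2.$$
As $r\to\infty$, uniformly in $N\geq1$, the tuples with $\muu<\mun$ have upper and lower densities $\frac{t}{1+t}+o(1)$, and those with $\mun<\muu$ have upper and lower densities $\frac1{1+t}+o(1)$.
\end{thmB}

A weaker form of theorem A holds with no exception on the type, and for every archimedean part other than $H(\R)$.

\begin{thmC}
Let $H$ be arbitrary, $E\neq\R$ and $M>0$. For all large $N$, the tuples with $\mun>M\muu$ have positive lower density. If $E=\C^b$, this holds for every $N\geq1$.
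\end{thmC}

For example, given $m\geq 2$, the smallest irreducible lattices in $\SL_m(\C)\times\SL_m(\Q_p)$ are uniform for a positive proportion of the primes $p$.

Here is the mechanism when $E=\C$. An irreducible lattice is defined over a number field that embeds in every $\Q_{p_i}$. The volume formula of Prasad \cite{Pr} and the index bounds of Borel and Prasad \cite{BP} show that the least covolume available over such a field is governed by its discriminant, with constants independent of $S$ (section \ref{volumes}). Non-uniform lattices require an imaginary quadratic field, while a complex cubic field gives uniform ones. A quadratic field embeds in $\Q_p$ for half of the primes, and a non-cyclic cubic field does so for two thirds of them. Accordingly, the first usable quadratic field has discriminant about $2^N$, and the first usable cubic field has discriminant about $(3/2)^N$. We prove a joint limit law to this effect in sections \ref{quadratic} and \ref{cubic}.

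When the compact form of $H$ is an outer form, as it is for $\SL_m$ with $m\geq3$, a quadratic extension of the cubic field must also embed in every $\Q_{p_i}$. Its discriminant uses up most of the gain, and this is the source of the eight exceptions. We do not know the typical behaviour for them. The three theorems are proved in sections \ref{uniform}, \ref{transition} and \ref{other}, and auxiliary estimates are collected in the appendix.

\subsection{Notation and conventions}

\begin{itemize}
\item $\delta$, $r$ and $z$ are the dimension of $H$, its rank and the order of its center. If $m_1,\dots,m_r$ are its exponents, $V=\prod_i m_i!/(2\pi)^{m_i+1}$.
\item We call $H$ \emph{outer} if its compact real form is an outer form, that is, in types $\mathrm A_r$ ($r\geq2$), $\mathrm D_r$ ($r$ odd) and $\mathrm E_6$. Otherwise $H$ is \emph{inner}.
\item $s_H=0$ if $H$ is inner. Otherwise $s_H$ is Prasad's invariant of the outer forms \cite[0.4]{Pr}. It equals $\frac12(m-1)(m+2)$ for $\SL_m$ with $m$ odd, $\frac12(m-2)(m+1)$ for $m$ even, $2r-1$ for $\mathrm D_r$, and $26$ for $\mathrm E_6$.
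\item $\beta=\frac12$ in types $\mathrm A_1,\mathrm B_r,\mathrm C_r$; $\beta=\frac32$ in type $\mathrm D_4$; and $\beta=1$ otherwise.
\item $n_0=a+2b$ is the dimension of $E$.
\item Number fields are counted up to isomorphism. $D_k$ and $h_k$ are the absolute discriminant and the class number of $k$, and $q_v$ is the size of the residue field at a finite place $v$.
\item $\omega(f)$ is the number of primes dividing $f$. The letter $\eps$ stands for an arbitrarily small positive number, on which implied constants may depend. They never depend on $S$ or $N$.
\end{itemize}

\section{The setting}\label{setting}

Let $\Gamma$ be an irreducible lattice in $G$. The ranks of the factors add up to at least $2$, so $\Gamma$ is arithmetic \cite[ch.~IX]{Ma}. Thus there are a number field $k$ of some degree $n$, a simply connected $k$-form $\bG$ of $H$ and a finite set $\Sigma$ of places of $k$ with the following properties.
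\begin{enumerate}
\item[(i)] The completions $k_v$, $v\in\Sigma$, are the factors of $E$ and the fields $\Q_{p_i}$.
\item[(ii)] $\bG$ splits at the places in $\Sigma$ and is compact at the archimedean places outside $\Sigma$, which are therefore real.
\item[(iii)] Under an isomorphism $G\cong\prod_{v\in\Sigma}\bG(k_v)$, the lattice $\Gamma$ is commensurable with a $\Sigma$-arithmetic subgroup of $\bG(k)$.
\end{enumerate}
We say that $\Gamma$ is \emph{defined over} $k$. The field $k$ is then \emph{admissible}, by which we mean that $k\otimes\R\cong E\times\R^{n-n_0}$ and that $k$ embeds in every $\Q_{p_i}$. The lattice is non-uniform exactly when $\bG$ is $k$-isotropic, and this forces $n=n_0$. Admissible fields exist in each degree $n\geq n_0$, by weak approximation applied to the coefficients of a defining polynomial.

We pass from densities to probabilities as follows. Let $\varphi_1,\dots,\varphi_N$ be independent Haar-random elements of $\Gal(\overline\Q/\Q)$. Call a number field \emph{good} if each $\varphi_i$ fixes at least one of its embeddings into $\overline\Q$. A field unramified at $p$ embeds in $\Q_p$ exactly when a Frobenius element at $p$ fixes one of its embeddings. So by Chebotarev's theorem, given finitely many fields, the density of the tuples $S$ for which a prescribed subset of them is the set embedding in all $\Q_{p_i}$ equals the probability that this subset is the set of good ones. Tuples with a repeated entry, or with an entry in a given finite set, have density zero.

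For $E=\C$ or $\R^2$ and $n\in\{2,3\}$, we write $D^{(n)}$ for the least discriminant of a good field $k$ with $k\otimes\R\cong E\times\R^{n-2}$. The number of all fields with this signature and $D_k\leq X$ is asymptotic to $c_nX$, where
$$c_2=\frac3{\pi^2},\qquad c_3=\frac1{4\zeta(3)}\ \ (E=\C),\qquad c_3=\frac1{12\zeta(3)}\ \ (E=\R^2).$$
The cubic case is the theorem of Davenport and Heilbronn \cite{DH}. Only $O(X^{1/2})$ of these cubic fields are cyclic.

\section{Covolume bounds independent of $S$}\label{volumes}

\subsection{The volume formula and the index}

Give $H(E)$ the Haar measure of \cite[3.5--3.6]{Pr}. Give $H(\Q_p)$ the one for which $H(\Z_p)$ has volume $p^{-\delta}\#H(\F_p)$. Let $\mu$ be the product measure on $G$, multiplied by the order of the center $Z(G)$.

A coherent family of parahoric subgroups $P_v\subset\bG(k_v)$, indexed by the finite places outside $\Sigma$, defines a principal arithmetic subgroup $\Lambda=\bG(k)\cap\prod_v P_v$. Prasad's formula \cite[thm.~3.7]{Pr} reads
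\begin{equation}
\mu(G/\Lambda)=\#Z(G)\cdot D_k^{\delta/2}\,d^{s/2}\,V^n\prod_{v\notin\Sigma}e(P_v).\tag{V}\label{V}
\end{equation}
The factors at the finite places of $\Sigma$ have been absorbed by our choice of measure. Here $d=D_l/D_k^{[l:k]}$, where $l$ is the splitting field of the quasi-split inner form of $\bG$, or a cubic subextension of it in type ${}^6\mathrm D_4$. We have $s=0$ if $l=k$, and $s\geq5$ otherwise. The local factor is
$$e(P_v)=q_v^{(\dim M_v+\dim\mathcal M_v)/2}\big/\#M_v(\F_{q_v}),$$
where $M_v$ is the reductive quotient of $P_v$, and $\mathcal M_v$ is that of a chosen special parahoric of the quasi-split form, hyperspecial whenever possible. By \cite[prop.~2.10(iv)]{Pr}, we always have $e(P_v)>1$, and
\begin{equation}\label{local}
e(P_v)\geq\frac{q_v^{r+1}}{q_v+1}\geq\frac23\,q_v^r\quad\text{if $v$ is unramified in $l$ and $P_v$ is not hyperspecial.}
\end{equation}

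Every irreducible lattice lies in a maximal one. A maximal lattice $\Gamma$ is the normalizer of a principal arithmetic subgroup $\Lambda=\Gamma\cap\bG(k)$ \cite[prop.~1.4]{BP}. Let $R$ be the set of finite $v\notin\Sigma$ at which $P_v$ is not hyperspecial, and let $C$ be the center of $\bG$.

By \cite[prop.~2.9]{BP}, the quotient $\Gamma/Z(G)\Lambda$ embeds in the group of classes in $\rH^1(k,C)$ which are trivial at all $v\in\Sigma$ and preserve the type of each $P_v$. Such a class acts on the local Dynkin diagram at a finite place through a group of order at most $z$, and it acts trivially outside $R$. Hence
$$[\Gamma:\Lambda]\leq\#Z(G)\,z^{\#R}\,\#\rH^1(k,C)_\xi,$$
where $\rH^1(k,C)_\xi$ consists of the classes that act trivially at every finite place. This last group does not involve $\Sigma$. Propositions 5.1 and 5.6 of \cite{BP}, in the combined form of \cite[\S2]{Be07}, give
$$\#\rH^1(k,C)_\xi\leq2\,h_l^{\gamma}\,z^{4n+\#R}\,d,$$
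where $\gamma=2$ for inner forms of type $\mathrm D_r$ with $r$ even, and $\gamma=1$ otherwise. (See \cite{Th} for a detailed account of the index in type A.) Together with \eqref{V}, this yields
\begin{equation}
\mu(G/\Gamma)\geq\frac{D_k^{\delta/2}\,d^{s/2-1}\,V^n}{2\,z^{4n}\,h_l^{\gamma}}\prod_{v\in R}\frac{e(P_v)}{z^2}.\tag{L}\label{L}
\end{equation}

\subsection{Lower bounds}

\begin{lem}\label{lower}
Let $\Gamma$ be an irreducible lattice in $G$, defined over a field $k$ of degree $n$. Then
$$\mu(G/\Gamma)\gg_{H,n}D_k^{\delta/2-\beta-\eps}.$$
If $H=\Spin_{2r+1}$ with $r\geq3$, then also $\mu(G/\Gamma)\geq\frac1{200}(V/16)^nD_k^{\delta/2-1}$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is maximal. In bounded degree, Minkowski's bound gives $h_l\ll D_l^{1/2+\eps}$, and so $h_l^\gamma\ll D_k^{\beta+\eps}d^{1/2+\eps}$ by the definition of $\beta$. At most $n\,\omega(d)$ places ramify in $l$, so their contribution to the product in \eqref{L} is at least $z^{-2n\omega(d)}\gg d^{-\eps}$. By \eqref{local}, any other place contributes at least $1$ unless $q_v<2z^2$. The number of such exceptions is bounded, and each contributes at least $z^{-2}$. The remaining power of $d$ is $d^{s/2-3/2-2\eps}$, which is at least $1$ because either $d=1$ or $s\geq5$.

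For $\Spin_{2r+1}$ we have $l=k$, $z=2$ and $\gamma=1$. When $r\geq3$, every factor of the product in \eqref{L} exceeds $1$. It remains to use $h_k\leq100(\pi/12)^nD_k$, from \cite[proof of 6.1]{BP}.
\end{proof}

\subsection{Upper bounds}

\begin{lem}\label{upper}
Let $k$ be an admissible field of degree $n$. If $n=n_0$ or $H$ is inner, put $l=k$. Otherwise, let $l$ be a quadratic extension of $k$ which embeds in every $\Q_{p_i}$ and in which exactly $n-n_0$ real places of $k$ become complex. Then $G$ has an irreducible lattice $\Gamma$ defined over $k$, uniform if $n>n_0$ and non-uniform if $n=n_0$, with
$$\mu(G/\Gamma)\ll_{H,n}D_k^{\delta/2}\,d^{s_H/2}.$$
For $H=\Spin_{2r+1}$, $r\geq3$, we can arrange that $\mu(G/\Gamma)\leq2\cdot4^{rn}V^nD_k^{\delta/2}$.
\end{lem}

\begin{proof}
Let $\bG_0$ be the quasi-split $k$-form of $H$ with splitting field $l$. Choose $n-n_0$ real places of $k$, taking those that become complex if $l\neq k$. Let $\Sigma$ consist of the other archimedean places and of the places given by embeddings $k\subset l\to\Q_{p_i}$, one for each $i$. Then $\bG_0$ splits at the places of $\Sigma$, and it has a compact inner twist at each chosen real place.

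If $n=n_0$, take $\bG=\bG_0$. Otherwise fix a place $v_0$ above $2$. By \cite[thm.~1.2, prop.~2.6]{Ko}, the adjoint group $\overline\bG_0$ fits in an exact sequence
$$\rH^1(k,\overline\bG_0)\to\bigoplus_v\rH^1(k_v,\overline\bG_0)\to\pi_1(\overline\bG_0)_{\Gal(\overline k/k)},$$
and the summand at $v_0$ surjects onto the last term. So $\bG_0$ has an inner twist $\bG$ which is compact at the chosen real places and quasi-split at all other places, except possibly $v_0$. It is $k$-anisotropic.

Wherever $\bG$ is quasi-split, take for $P_v$ a special parahoric with $M_v=\mathcal M_v$, making the choices coherently. This quotient is semisimple, and a semisimple group $M$ of rank at most $r$ satisfies $\#M(\F_q)\geq q^{\dim M}(1-q^{-2})^r$. The product of these local factors is thus at most $\zeta_k(2)^r\leq\zeta(2)^{rn}$. At $v_0$, any parahoric has $e(P_{v_0})\leq q_{v_0}^\delta\leq2^{n\delta}$. The lattice $\Gamma=Z(G)\Lambda$ contains $\Lambda$ with index at least $\#Z(G)/z$, and \eqref{V} gives the first bound.

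The non-split local form of $\Spin_{2r+1}$ has a parahoric whose reductive quotient is semisimple of type $\mathrm D_r$ \cite[\S4]{Ti}, hence of dimension $\delta-2r$. With this choice, $e(P_{v_0})\leq q_{v_0}^r(1-q_{v_0}^{-2})^{-r}$. The product of all local factors is then at most $(2\zeta(2))^{rn}\leq4^{rn}$.
\end{proof}

\section{The first good quadratic field has discriminant of size $2^N$}\label{quadratic}

From here until the end of section \ref{transition}, $E$ is $\C$ or $\R^2$.

\begin{lem}\label{quad}
We have $\PP(D^{(2)}\leq X)\leq2^{-N}X$. For fixed $x>0$, $\PP(D^{(2)}>x2^N)\to e^{-c_2x}$ as $N\to\infty$.
\end{lem}

\begin{proof}
A quadratic field is good with probability $2^{-N}$, which gives the first claim. For the second, put $X=x2^N$. By the method of moments, it suffices to show that the $u$-th factorial moment of the number of good fields with $D_k\leq X$ tends to $(c_2x)^u$, for every $u$.

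Consider $u$ distinct fundamental discriminants of the relevant sign and of size at most $X$. If they span a subspace of dimension $\rho$ in $\Q^\times/\Q^{\times2}$, the corresponding fields are all good with probability $2^{-\rho N}$.

Suppose that $\rho<u$, and choose a basis among the entries. The basis determines the tuple up to $O_u(1)$ possibilities. Some other entry is, modulo squares, a product of $g\geq2$ basis elements. These $g+1$ discriminants multiply to the square of an integer at most $X^{(g+1)/2}$. By the divisor bound, there are $O(X^{(g+1)/2+\eps})=O(X^{g-1/2+\eps})$ choices for them. So there are $O(X^{\rho-1/2+\eps})$ tuples of rank $\rho$, and their contribution tends to zero. The other $(c_2X)^u(1+o(1))$ tuples have rank $u$ and give the required limit.
\end{proof}

\section{The first good cubic field has discriminant of size $(3/2)^N$}\label{cubic}

Let $k$ be a non-cyclic cubic field. Its Galois closure contains a unique quadratic field, the resolvent $\Q(\sqrt\Delta)$, where $\Delta$ is a fundamental discriminant. Write $j(k)=j(\Delta)$ for the number of indices $i$ such that $\varphi_i$ fixes $\sqrt\Delta$. The field $k$ is good exactly when no $\varphi_i$ acts on its embeddings as a $3$-cycle. Therefore
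$$A_j:=\PP\big(k\text{ is good and }j(k)=j\big)=\binom Nj6^{-j}2^{-(N-j)},\qquad\sum_jA_j=(2/3)^N.$$

Fields with a common resolvent are correlated. To deal with this, we condition on the restriction $\psi$ of $(\varphi_1,\dots,\varphi_N)$ to the compositum $\Omega$ of all quadratic fields.

\begin{lem}\label{cub}
There is $\eta=\eta(N)\to0$ with the following property, for all large $N$. Let $\cK$ be a set of non-cyclic cubic fields with $D_k\leq1.52^N$. Let $J$ be a set of integers in $[N/5,N]$, and put $\lambda=\#\cK\cdot\sum_{j\in J}A_j$. Then there is a function $W\geq0$ of $\psi$, with mean $\lambda$ and variance at most $\eta\lambda$, such that
$$e^{-(1+\eta)W}\leq\PP\big(\text{no $k\in\cK$ is good with $j(k)\in J$}\ \big|\ \psi\big)\leq e^{-(1-\eta)W}.$$
\end{lem}

\begin{proof}
Let $\cK_\Delta$ be the set of fields in $\cK$ with resolvent $\Q(\sqrt\Delta)$. Put $y_\Delta=3^{-j(\Delta)}\#\cK_\Delta$ if $j(\Delta)\in J$, and $y_\Delta=0$ otherwise. Let $W=\sum_\Delta y_\Delta$. Given $\psi$, a field in $\cK_\Delta$ is good with probability $3^{-j(\Delta)}$, so $W$ has mean $\lambda$.

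By lemma \ref{resolvent}, $y_\Delta\ll1.52^{(1/2+\eps)N}3^{-N/5}$. Since $\sqrt{1.52}<1.24<3^{1/5}$, all the $y_\Delta$ are bounded by a quantity $\eta$ that depends only on $N$ and tends to $0$. Distinct quadratic characters are pairwise independent random variables, and so are the $y_\Delta$. The variance of $W$ is thus at most $\sum_\Delta\mathbb E\,y_\Delta^2\leq\eta\lambda$.

Let $\mathcal E_\Delta$ be the event that $j(\Delta)\in J$ and some field of $\cK_\Delta$ is good. The Galois closures of two distinct fields in $\cK_\Delta$ generate an extension of $\Omega$ with group $(\Z/3\Z)^2$. Given $\psi$, both are therefore good with probability $9^{-j(\Delta)}$. The Bonferroni inequalities give
$$(1-\eta)y_\Delta\leq y_\Delta-y_\Delta^2\leq\PP(\mathcal E_\Delta\mid\psi)\leq y_\Delta.$$

We claim that the events $\mathcal E_\Delta$ are mutually independent given $\psi$. Let $L_\Delta$ be the compositum of $\Omega$ and the Galois closures of the fields in $\cK_\Delta$. Then $\Gal(L_\Delta/\Omega)$ is an $\F_3$-vector space, on which $\Gal(\Omega/\Q)$ acts through the character of $\Q(\sqrt\Delta)$. The Galois group over $\Omega$ of the compositum of all the $L_\Delta$ is a submodule of $\prod_\Delta\Gal(L_\Delta/\Omega)$ that surjects onto each factor. As the characters are distinct, it is the whole product. This proves the claim.

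The probability to be estimated is thus $\prod_\Delta(1-\PP(\mathcal E_\Delta\mid\psi))$. We conclude with the inequalities $e^{-y-y^2}\leq1-y\leq e^{-y}$, valid for $0\leq y\leq\frac12$.
\end{proof}

\begin{prop}\label{law}
As $N\to\infty$, the pair $\big(c_2\,2^{-N}D^{(2)},\ c_3\,(2/3)^ND^{(3)}\big)$ converges in law to a pair of independent exponential variables of mean $1$.
\end{prop}

\begin{proof}
Fix $x>0$ and put $X=x(3/2)^N$. Apply lemma \ref{cub} to all non-cyclic cubic fields with $k\otimes\R\cong E\times\R$ and $D_k\leq X$, taking for $J$ all integers in $[N/5,N]$. The numbers $(3/2)^NA_j$ form the binomial distribution with parameter $\frac14$. Hence $\lambda\to c_3x$, and the expected number of good fields in $\cK$ with $j(k)<N/5$ tends to $0$. The expected number of good cyclic cubic fields with $D_k\leq X$ is $O(3^{-N}X)$, which also tends to $0$.

Since the variance of $W$ tends to $0$, the conditional probability $\PP(D^{(3)}>X\mid\psi)$ converges in $L^1$ to the constant $e^{-c_3x}$. As $D^{(2)}$ is a function of $\psi$, the proposition follows from lemma \ref{quad}.
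\end{proof}

\section{The smallest lattices are uniform}\label{uniform}

\subsection{The outer case}

If $H$ is outer, lemma \ref{upper} calls for a good quadratic extension of the cubic field. Let $k$ be a non-cyclic cubic field with odd class number, and let $Y\geq D_k$. Lemma \ref{supply} provides a set $\cA\subset k^\times$ with $\#\cA\gg Y^{1-\eps}$ and the following properties.
\begin{enumerate}
\item[(a)] Each $\alpha\in\cA$ is negative at exactly one real place.
\item[(b)] $(\alpha)$ is an odd power of an integral ideal whose norm $n_\alpha$ is squarefree, prime to $2D_k$, and lies in $(1,Y]$.
\item[(c)] The integers $n_\alpha$ are distinct.
\end{enumerate}
By (b), the relative discriminant of $k(\sqrt\alpha)/k$ has norm at most $64Y$.

\begin{lem}\label{indep}
Condition on the event that $k$ is good and $j(k)=j$. Then the events ``$k(\sqrt\alpha)$ is good'', for $\alpha\in\cA$, are pairwise independent, and each has probability $B_j=(7/8)^j2^{-(N-j)}$.
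\end{lem}

\begin{proof}
Let $K$ be the Galois closure of $k$, and let $\alpha_1,\alpha_2,\alpha_3\in K$ be the images of $\alpha$ under the embeddings of $k$. Suppose that $p\mid n_\alpha$. Exactly one prime $\mathfrak p$ of $k$ above $p$ divides $\alpha$. It has norm $p$ and occurs to an odd power. The three conjugates of $\mathfrak p\mathcal O_K$ have product $p\mathcal O_K$, which is squarefree. So for each $u\in\{1,2,3\}$, there is a prime of $K$ above $p$ at which $\alpha_u$ has odd valuation and the other two conjugates are units.

Let $\alpha'\neq\alpha$ be in $\cA$. After exchanging them if necessary, there is a prime dividing $n_\alpha$ but not $n_{\alpha'}$. Take valuations above this prime, and then above a prime dividing $n_{\alpha'}$. This shows that the six elements $\alpha_u,\alpha'_u$ are independent in $K^\times/K^{\times2}$.

Now condition on $\varphi_i|_K$. By Kummer theory, the signs $\varphi_i(\sqrt{\alpha_u})/\sqrt{\alpha_u}$ and $\varphi_i(\sqrt{\alpha'_u})/\sqrt{\alpha'_u}$, for the indices $u$ fixed by $\varphi_i$, are independent and uniform. An embedding of $k(\sqrt\alpha)$ is fixed by $\varphi_i$ exactly when one of the signs for $\alpha$ is $+1$. This has probability $\frac78$ if $\varphi_i|_K$ is trivial, and $\frac12$ if it is a transposition. The two cases occur $j$ and $N-j$ times.
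\end{proof}

The value $j\approx N/4$ maximizes $A_j$, but a larger $j$ makes the quadratic extension easier to find. We take $j\approx0.3N$ as a compromise.

\begin{prop}\label{pair}
Outside an event of probability exponentially small in $N$, there are a cubic field $k$ with $k\otimes\R\cong E\times\R$ and a good quadratic extension $l$ of $k$, in which exactly one real place becomes complex, such that
$$D_k\leq e^{0.412N},\qquad D_l/D_k^2\leq64\,e^{0.526N}.$$
\end{prop}

\begin{proof}
Put $X=e^{0.412N}<1.52^N$, $Y=e^{0.526N}$ and $j=\lfloor0.3N\rfloor$. By Stirling's formula,
\begin{align*}
-N^{-1}\log A_j&\to0.3\log1.8+0.7\log1.4=0.41186\ldots,\\
-N^{-1}\log B_j&\to0.3\log(8/7)+0.7\log2=0.52526\ldots
\end{align*}
Let $\cK$ be the set of non-cyclic cubic fields of the required signature with odd class number and $D_k\leq X$. Bhargava \cite[thm.~5]{Bh05} showed that the $2$-torsion of the class group has average order $\frac54$ over totally real cubic fields and $\frac32$ over complex ones. Hence $\#\cK\asymp X$, and for large $N$ the number $\lambda=\#\cK\cdot A_j$ satisfies
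$$e^{0.0001N}\leq\lambda\leq e^{0.0002N}.$$
By lemma \ref{cub} with $J=\{j\}$ and Chebyshev's inequality, the probability that no $k\in\cK$ is good with $j(k)=j$ is at most $4\eta/\lambda+e^{-\lambda/4}$.

For each $k\in\cK$, fix a set $\cA$ as above. For large $N$ we have $\#\cA\cdot B_j\geq e^{0.0006N}$, uniformly in $k$. Given that $k$ is good with $j(k)=j$, lemma \ref{indep} and Chebyshev's inequality bound by $e^{-0.0006N}$ the probability that no $k(\sqrt\alpha)$ is good. Summing over $\cK$, the probability that this failure occurs for some good $k$ with $j(k)=j$ is at most $\lambda e^{-0.0006N}\leq e^{-0.0004N}$.
\end{proof}

\subsection{Proof of theorem A}

Since $\log2>0.693$, lemma \ref{quad} shows that $D^{(2)}>e^{0.693N}$ outside an event of exponentially small probability. This condition and the conclusion of proposition \ref{pair} involve finitely many fields. So for all tuples $S$ outside a set of exponentially small density, both hold with ``good'' replaced by ``embedding in every $\Q_{p_i}$''.

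Fix such a tuple. A non-uniform irreducible lattice is defined over an admissible quadratic field, so lemma \ref{lower} gives
$$\mun\gg\exp\big(0.693\,(\tfrac12\delta-\beta-\eps)N\big).$$
Now apply lemma \ref{upper} to the pair $(k,l)$ if $H$ is outer, and to $k$ alone if $H$ is inner. We get
$$\muu\ll\exp\big(\tfrac12(0.412\,\delta+0.526\,s_H)N\big).$$
The ratio $\mun/\muu$ is therefore exponentially large in $N$ provided that
\begin{equation}\label{ineq}
0.281\,\delta-0.526\,s_H>1.386\,\beta.
\end{equation}
Lemma \ref{numerics} verifies this for every $H$ allowed in the theorem. \qed

\section{The transition occurs when $(4/3)^N$ is of size $r$}\label{transition}

We prove theorem B. Let $H=\Spin_{2r+1}$ with $r$ large, so that $\delta=2r^2+r$ and $V=\prod_{i=1}^r(2i-1)!/(2\pi)^{2i}$. Stirling's formula gives $\log V=r^2\log\big(r/(\pi e^{3/2})\big)+O(r\log r)$. Consequently
$$w:=V^{2/\delta}\sim\frac r{\pi e^{3/2}},\qquad t\sim\frac{c_3}{c_2\,w}\Big(\frac43\Big)^N.$$

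We compare lattices through the quantity $\nu(\Gamma)=(\mu(G/\Gamma)/V^2)^{2/\delta}$. Let $\nu(k)$ be its minimum over the irreducible lattices defined over an admissible field $k$ of degree $n$. With $\theta=4^{2(r+2)/\delta}$, which tends to $1$, lemmas \ref{lower} and \ref{upper} give
\begin{equation}\label{nu}
\theta^{-n}w^{n-2}D_k^{1-2/\delta}\leq\nu(k)\leq\theta^nw^{n-2}D_k.
\end{equation}
Lattices with $n\geq3$ are uniform. Those with $n=2$ are non-uniform, because a quadratic form in at least five variables that is isotropic at all real places is isotropic.

It suffices to prove the theorem along a sequence of pairs $(r,N)$ in which $r\to\infty$, $t\to t_0\in[0,\infty]$, and $N$ is constant or tends to infinity. The two sets of tuples in the statement are disjoint, so we only need lower bounds for their lower densities. We may discard an event of arbitrarily small probability on which $D^{(2)}$ or $D^{(3)}$ is very large. The conditions below then involve finitely many fields, and their probabilities are densities.

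\medskip\noindent\emph{Case 1: $N$ is constant.} Then $t_0=0$. The variable $D^{(2)}$ does not depend on $r$. It is almost surely finite, since infinitely many pairwise independent events of the same positive probability are available. By \eqref{nu}, some non-uniform lattice has $\nu\leq\theta^2D^{(2)}$, while every uniform one has $\nu\geq\theta^{-3}w\to\infty$. So $\mun<\muu$ with probability tending to $1$.

\medskip\noindent\emph{Case 2: $N\to\infty$ and $t_0<\infty$.} Then $w\gg(4/3)^N$, so $N=O(\log r)$ and $N/\delta\to0$. By \eqref{nu} and proposition \ref{law}, the minima of $\nu(k)$ over quadratic and over cubic fields are
$$(1+o(1))\,D^{(2)}\quad\text{and}\quad(1+o(1))\,wD^{(3)},$$
where the errors tend to $0$ in probability. The first minimum is of size $2^N$.

Fields of higher degree do not compete. If $n\geq5$, then $\nu(k)\geq\theta^{-5}w^3\gg(64/27)^N$. For $n=4$, the proportions of elements with a fixed point in the five transitive subgroups of $S_4$ are $\frac14,\frac14,\frac38,\frac34,\frac58$. By Schmidt \cite{Sc}, there are $O(X^{3/2})$ quartic fields with $D_k\leq X$. Since $\frac34\cdot1.2^{3/2}<1$, with probability tending to $1$ every good quartic field has $D_k>1.2^N$. For all of them, $\nu(k)\gg w^2\,1.2^N\gg2.1^N$.

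It remains to compare $D^{(2)}$ with $wD^{(3)}$. By proposition \ref{law}, the ratio $D^{(2)}/(wD^{(3)})$ converges in law to $t_0\xi_2/\xi_3$, where $\xi_2$ and $\xi_3$ are independent exponential variables of mean $1$. This limit exceeds $1$ with probability $t_0/(1+t_0)$ and is less than $1$ with probability $1/(1+t_0)$, as required.

\medskip\noindent\emph{Case 3: $t_0=\infty$.} Then $N\to\infty$, and \eqref{nu} gives
$$\Big(\frac{\mun}{\muu}\Big)^{2/\delta}\geq\frac{(D^{(2)})^{1-2/\delta}}{\theta^5\,wD^{(3)}}.$$
By proposition \ref{law}, the right-hand side tends to infinity in probability if $2^{-2N/\delta}t\to\infty$. When $N\leq\delta$, this quantity is at least $t/4$. When $N>\delta$, we use $2^{-2/\delta}\geq\frac{15}{16}$ to bound it below by $\kappa(5/4)^\delta/r$. Both bounds tend to infinity, so $\muu<\mun$ with probability tending to $1$. \qed

\section{Other archimedean factors}\label{other}

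\subsection{Proof of theorem C}

Let $H$ be arbitrary and $n_0\geq2$. Choose a prime $n>n_0$ and a field $k$ with $k\otimes\R\cong E\times\R^{n-n_0}$. Fix a rational prime that splits completely in $k$. By weak approximation, there is $\alpha\in k^\times$ with odd valuation at exactly one place above this prime, and negative at exactly $n-n_0$ real places. Put $l=k(\sqrt\alpha)$, and note that $\alpha\notin\Q^\times k^{\times2}$.

By lemma \ref{upper}, there is a constant $M_0$, independent of $S$ and $N$, such that $\muu\leq M_0$ whenever $l$ embeds in every $\Q_{p_i}$. By lemma \ref{lower} and Hermite's theorem, there is a finite list $F_1,\dots,F_u$ of fields with $F_i\otimes\R\cong E$, also independent of $S$ and $N$, over which all non-uniform irreducible lattices of covolume at most $MM_0$ are defined. It suffices to show that, with positive probability, $l$ is good and no $F_i$ is.

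Let $L$ be the compositum of the Galois closures of the $F_i$. The prime factors of $[L:\Q]$ are at most $n_0$, so $L$ is linearly disjoint from $k$. It is also linearly disjoint from $l$. Otherwise $l\subset Lk$, and the isomorphism $\Gal(Lk/k)\cong\Gal(L/\Q)$ would give $\alpha\in\Q^\times k^{\times2}$. Thus every element of $\Gal(L/\Q)$ extends to an automorphism of $\overline\Q$ that fixes $l$ pointwise.

By Jordan's theorem on transitive permutation groups, some $\sigma_i\in\Gal(L/\Q)$ fixes no embedding of $F_i$. If $N\geq u$, then with positive probability every $\varphi_i$ fixes $l$ pointwise and $\varphi_i|_L=\sigma_i$ for $i\leq u$. This is the event we wanted. If $E=\C^b$, complex conjugation fixes no embedding of any $F_i$, so one index is enough. \qed

\subsection{Quartic against quintic fields}

The typical behaviour in theorem A is not confined to $n_0=2$.

\begin{prop}
Let $E=\R^2\times\C$, and let $H$ be of type $\mathrm B_r$ or $\mathrm C_r$ with $r\geq5$. The lower density of the tuples with $\muu<\mun$ tends to $1$ as $N\to\infty$.
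\end{prop}

\begin{proof}
The Galois group of a field with exactly one complex place contains a transposition. In degree $4$ it is thus symmetric or dihedral, and the field is good with probability at most $(5/8)^N$. There are $O(X)$ such fields with $D_k\leq X$ \cite{Bh05,CDO}. So with probability tending to $1$, none with $D_k\leq1.599^N$ is good.

In degree $5$ the group is $S_5$, and there are $\gg X$ such fields with $D_k\leq X$ \cite{Bh10}. Take $X=1.582^N$. The Galois closures of two of them generate an extension of $\Omega$ with group $A_5\times A_5$, where $A_5$ now denotes the alternating group. Given $\psi$, the events that they are good are therefore pairwise independent.

An even element of $S_5$ has a fixed point with probability $\frac35$, and an odd one with probability $\frac23$. By the law of large numbers and Markov's inequality, with probability tending to $1$, at least half of the fields have at most $(\frac12+\eps)N$ indices $i$ with $\varphi_i$ even. Given $\psi$, each of these is good with probability at least $(2/5)^{N/2}(9/10)^{\eps N}$. Since $1.582\sqrt{2/5}>1$, Chebyshev's inequality gives a good one with probability tending to $1$.

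Finally $\delta\geq55$ and $\beta=\frac12$, so $1.599^{\delta/2-\beta}>1.582^{\delta/2}$. Lemmas \ref{lower} and \ref{upper} complete the proof.
\end{proof}

\begin{rem}
The proportions of elements of $S_n$ with a fixed point are $1,\frac12,\frac23,\frac58,\frac{19}{30},\dots$, and they alternate around $1-e^{-1}$. This suggests that, for inner $H$ and large $N$, the smallest irreducible lattices are typically uniform when $n_0$ is even and non-uniform when $n_0\geq3$ is odd. We do not prove this. Our method would need upper bounds for the number of fields of degree at least $6$ that are far beyond those known. The same obstacle arises in counting maximal lattices \cite{Be07}.
\end{rem}

\appendix

\section{Appendix: Estimates for sections \ref{cubic} and \ref{uniform}}

The first lemma is standard; a bound of the same kind is used in \cite{MP}.

\begin{lem}\label{resolvent}
The number of cubic fields with a given resolvent $\Q(\sqrt\Delta)$ and $D_k\leq X$ is $O(X^{1/2+\eps})$, uniformly in $\Delta$.
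\end{lem}

\begin{proof}
By Hasse \cite{Ha}, $D_k=|\Delta|f^2$, where the integer $f$ is the conductor of the Galois closure of $k$ over $\Q(\sqrt\Delta)$. So $k$ is determined by a subgroup of index $3$ in the ray class group modulo $f$. The $3$-rank of this group exceeds that of the class group by at most $2\omega(f)+O(1)$. Each $f$ thus accounts for $O(|\Delta|^{1/2+\eps}9^{\omega(f)})$ fields, and $f\leq(X/|\Delta|)^{1/2}$.
\end{proof}

\begin{lem}\label{supply}
Let $k$ be a non-cyclic cubic field with odd class number, and let $Y\geq D_k$ be large in terms of $\eps$. There is a set $\cA\subset k^\times$ with properties {\upshape(a)--(c)} of section \ref{uniform} and $\#\cA\gg Y^{1-\eps}$, uniformly in $k$.
\end{lem}

\begin{proof}
Let $a_p$ be the number of primes of $k$ of norm $p$. The ideals whose norm is squarefree and prime to $2D_k$ have Dirichlet series
$$\prod_{p\nmid2D_k}(1+a_pp^{-\tau})=\zeta_k(\tau)\,U(\tau).$$
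The Euler factor of $U$ at a prime $p\nmid2D_k$ is $1+O(p^{-2\operatorname{Re}\tau})$, and it is positive at $\tau=1$. Hence $U$ is holomorphic and $O(D_k^\eps)$ for $\operatorname{Re}\tau\geq\frac34$, and $U(1)\gg D_k^{-\eps}$.

Count these ideals with a fixed smooth non-negative weight, rescaled to be supported on norms in $[Y/2,Y]$, and move the Mellin integral to $\operatorname{Re}\tau=\frac34$. On this line the convexity bound gives $\zeta_k(\tau)\ll D_k^{1/8+\eps}|\tau|$, so the integral is $O(Y^{7/8+\eps})$. By the Brauer--Siegel theorem in degree $3$, the residue of $\zeta_k$ at $1$ is $\gg D_k^{-\eps}$. There are therefore $\gg Y^{1-\eps}$ such ideals. At most $3^{\omega(f)}\ll Y^\eps$ of them have a given norm $f$, and we keep one for each norm.

For each remaining ideal $\mathfrak a$, let $\alpha$ generate $\mathfrak a^{h_k}$. This gives (b) and (c). If $k$ is complex, or if $\alpha$ takes both signs at the real places, one of $\pm\alpha$ satisfies (a). Otherwise $k$ is totally real, and it suffices to multiply $\alpha$ by a unit that takes both signs. By Armitage and Fr\"ohlich \cite{AF}, the $2$-ranks of the narrow and ordinary class groups of $k$ differ by at most $1$. As $h_k$ is odd, the units realize at least four of the eight sign patterns, so such a unit exists.
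\end{proof}

\begin{lem}\label{numerics}
Inequality \eqref{ineq} holds unless $H=\SL_m$ with $m$ odd and $m\leq17$.
\end{lem}

\begin{proof}
Compare the last two columns.
$$\begin{array}{l|c|c|l|c}
H&\delta&s_H&0.281\,\delta-0.526\,s_H&1.386\,\beta\\ \hline
\SL_2&3&0&0.843&0.693\\
\text{other inner types}&\geq10&0&\geq2.81&\leq2.079\\
\SL_m,\ m\geq4\text{ even}&m^2-1&\frac{(m-2)(m+1)}2&\geq1.585&1.386\\
\SL_m,\ m\geq19\text{ odd}&m^2-1&\frac{(m-1)(m+2)}2&\geq1.746&1.386\\
\mathrm D_r,\ r\geq5\text{ odd}&r(2r-1)&2r-1&\geq7.911&1.386\\
\mathrm E_6&78&26&8.242&1.386
\end{array}$$
In the third, fourth and fifth rows, the exact values are $(m+1)(0.018m+0.245)$, $(m-1)(0.018m-0.245)$ and $(2r-1)(0.281r-0.526)$. Each is increasing in the stated range.
\end{proof}

\end{document}
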